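\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\Z{\mathbf{Z}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\cS{\mathcal{S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}

\title{Common transversals of four subgroups in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when four subgroups of the same index $n$ in a finite abelian group have a common transversal, for every $n$ that is not divisible by $4$. Besides the known obstruction for three subgroups there is exactly one more, and it lives at the prime $3$. For every $n$ divisible by $4$ we show that further obstructions exist. For arbitrary $n$ and even $\lambda$ we determine when a $\lambda$-fold common transversal exists. In particular, for any four lattices of equal volume with a discrete sum there is a bounded set that tiles with each of them at level $6$, and $6$ is best possible.
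\end{abstract}

\maketitle

\section{Introduction}

The lattice problem of Steinhaus asks for a planar set that meets every coset of every rotated copy of $\ZZ^2$ exactly once. Such a set was constructed by Jackson and Mauldin~\cite{JM02}. Kolountzakis~\cite{Kol97} studied the analogous problem for finitely many lattices, and was led to an algebraic question:
\begin{center}
Which families $A_1,\dots,A_t$ of subgroups of an abelian group,\\ all of the same finite index, have a common transversal?
\end{center}
A \emph{common transversal} is a set with exactly one element in each coset of each $A_i$. Since the intersection of the $A_i$ can be factored out, it is enough to consider finite groups.

Two subgroups always have a common transversal, by the marriage theorem, and so do any number of subgroups whose sum is direct~\cite{Kol97}. Aivazidis, Loukaki and Sambale~\cite{ALS24} settled the case of three cyclic subgroups, and Loukaki and Spyridakis~\cite{LS26} that of three arbitrary subgroups. The following definition serves both their theorem and ours. We write $G_p$ for the Sylow $p$-subgroup of a finite abelian group $G$.

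Let $p$ be a prime and let $A_1,\dots,A_{p+1}$ be subgroups of $G$, with sum $S$ and intersection $N$. We say that they form a \emph{cyclic $p$-net} if the groups $(A_i/N)_p$ are non-trivial and cyclic, and
\[
(S/N)_p=(A_i/N)_p\oplus (A_j/N)_p\qquad\text{for all } i\ne j .
\]
Theorem A of~\cite{LS26} says that \emph{three subgroups of the same index lack a common transversal if and only if they form a cyclic $2$-net}. (It is stated there with $G$ in place of $S$. It should be read with the normalization $G=S$, which is the first step of its proof.)

For four or more subgroups, the earlier results that we know concern special configurations. Complemented and homocyclic subgroups are treated in~\cite{ALS24}, when the primes involved are at least the number of subgroups. Evans~\cite{Eva12} proved that a finite abelian group $X$ has a strong complete mapping if and only if each of $X_2$, $X_3$ is trivial or non-cyclic. This is the case of the kernels of $x$, $y$, $y+x$, $y-x$ in $X\times X$, and for cyclic $X$ it is P\'olya's theorem on toroidal queens~\cite{Pol18}. Recently Loukaki~\cite{Lou26}, aiming at an extension of~\cite{LS26} beyond three subgroups, studied the kernels of $x$, $y$ and $y+\beta_i(x)$ for automorphisms $\beta_i$ of $X$.

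In this paper we treat four subgroups in arbitrary position. We write $\rk_2(A)$ for the rank of the Sylow $2$-subgroup of $A$.

\begin{maintheorem}\label{thm:A}
Let $A_1,A_2,A_3,A_4$ be subgroups of the same index $n$ in a finite abelian group $G$. Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] $n$ is not divisible by $4$;
\item[(b)] two of the $A_i$ have the same Sylow $2$-subgroup;
\item[(c)] $\rk_2(A_i)\ge \rk_2(A_i\cap A_j)+9$ for all $i\neq j$.
\end{itemize}
Then $A_1,A_2,A_3,A_4$ have no common transversal in $G$ if and only if three of them form a cyclic $2$-net or the four of them form a cyclic $3$-net.
\end{maintheorem}

Taking $A_4=A_3$ gives back the theorem of Loukaki and Spyridakis. We use their theorem only for the Sylow $2$-subgroups in case (b).

\begin{corollary}\label{cor:six}
Four subgroups of the same odd index in a finite abelian group have a common transversal unless they form a cyclic $3$-net. If the index is prime to $6$, they always have one.
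\end{corollary}

The next consequence answers~\cite[Question 1]{Lou26} affirmatively for $p=3$, even with endomorphisms in place of automorphisms. It also contains the theorem of Evans for groups of odd order.

\begin{corollary}\label{cor:maps}
Let $\beta_1,\beta_2$ be endomorphisms of an abelian group $X$ of odd order. There is no permutation $f$ of $X$ for which $f+\beta_1$ and $f+\beta_2$ are permutations if and only if $X_3$ is non-trivial and cyclic and $\beta_1$, $\beta_2$, $\beta_1-\beta_2$ are all invertible on $X_3$.
\end{corollary}

As a condition on $n$, hypothesis (a) cannot be weakened: for every $n$ divisible by $4$ there are four subgroups of index $n$ that have neither obstruction and still have no common transversal. Moreover, unlike the problem for three subgroups, the problem for four cannot be decided one prime at a time. There are four subgroups of index $12$ that have a common transversal although their Sylow $2$-subgroups have none in $G_2$. We do not obtain a criterion when (a), (b) and (c) all fail.

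These difficulties disappear if every coset is to be met twice. A \emph{$\lambda$-fold common transversal} is a family of elements of $G$, with repetitions allowed, that has exactly $\lambda$ members in each coset of each $A_i$.

\begin{maintheorem}\label{thm:B}
Let $A_1,A_2,A_3,A_4$ be any subgroups of the same index in a finite abelian group, and let $\lambda$ be a positive even integer. They have no $\lambda$-fold common transversal if and only if $3\nmid\lambda$ and they form a cyclic $3$-net. In particular, a $6$-fold common transversal always exists.
\end{maintheorem}

The proofs are by induction, in a setting that allows unequal indices and multiplicities. The essential case is that of a $p$-group in which one of the four subgroups contains all elements of order $p$. There we build the transversal from arithmetic progressions of length $p$ with two different common differences.

We now state what this gives for lattices. A set $E\subseteq\RR^d$ \emph{tiles at level $\lambda$} with a lattice $L$ if it meets each coset of $L$ in exactly $\lambda$ points. For $\lambda=1$ it is a fundamental domain of $L$.

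\begin{maintheorem}\label{thm:C}
Let $L_1,\dots,L_4$ be full-rank lattices of equal volume in $\RR^d$ whose sum $\Lambda$ is discrete. Put $N=\bigcap L_i$, $G=\Lambda/N$ and $A_i=L_i/N$.
\begin{itemize}
\item[(i)] If {\rm (a)}, {\rm (b)} or {\rm (c)} holds, then the $L_i$ have a common fundamental domain if and only if neither obstruction of Theorem~\ref{thm:A} occurs.
\item[(ii)] There is always a set that tiles at level $6$ with every $L_i$. There is one that tiles at level $2$ with every $L_i$ if and only if the $A_i$ do not form a cyclic $3$-net.
\end{itemize}
All these sets can be chosen to be finite unions of half-open parallelepipeds.
\end{maintheorem}

Throughout, $\Z_q=\ZZ/q\ZZ$ and $G[p]=\{g\in G\mid pg=0\}$. From now on a subscript on the letter $A$ is always a label and never denotes a Sylow subgroup.

Section~\ref{sec:prog} contains the combinatorial tools and Section~\ref{sec:red} the elementary reductions. The essential case is treated in Section~\ref{sec:socle}, and general $p$-groups in Section~\ref{sec:general}. The three theorems are proved in Section~\ref{sec:proofs}. The examples announced above are in Section~\ref{sec:examples}.

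\section{Colourings and progressions}\label{sec:prog}

A finite family $T=(t_x)_{x\in I}$ of elements of $G$ is \emph{uniform modulo} a subgroup $A$ if all cosets of $A$ contain the same number of its members. Members are always counted with multiplicity. We write $T+[g]$ for the family of all $t_x+rg$ with $x\in I$ and $0\le r<p$, where the prime $p$ is clear from the context. The following observation will be used repeatedly.
\begin{equation}\label{eq:basic}
\begin{gathered}
\text{If $pg\in A$ and $T$ is uniform modulo $A+\gen g$,}\\
\text{then $T+[g]$ is uniform modulo $A$.}
\end{gathered}
\end{equation}

Our first lemma is a standard form of K\H{o}nig's edge-colouring theorem~\cite{Kon16}.

\begin{lemma}\label{lem:konig}
Suppose that a finite set has two partitions, all of whose blocks have size divisible by $\ell$. Then the set can be coloured with $\ell$ colours so that in every block of either partition all colours occur equally often.
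\end{lemma}

\begin{proof}
Refine both partitions into blocks of size $\ell$, and regard each element as an edge joining its two blocks. This gives an $\ell$-regular bipartite multigraph, whose edge set is a disjoint union of $\ell$ perfect matchings.
\end{proof}

The construction in Section~\ref{sec:socle} rests on the following partition of a cyclic group.

\begin{lemma}\label{lem:cyclic}
Let $\ell$ be a positive multiple of $p$. Then $\Z_{p\ell}$ can be partitioned into $\ell$ arithmetic progressions of length $p$ whose first terms are pairwise incongruent modulo $\ell$, in such a way that one progression has first term $0$ and difference $1+\ell$, and all the others have difference $1$.
\end{lemma}

\begin{proof}
Remove the points $r(1+\ell)$, $0\le r<p$, from $\{0,1,\dots,p\ell-1\}$. The gap that follows $r(1+\ell)$ has length $\ell$ if $r\le p-2$, and length $\ell-p$ if $r=p-1$. Cut each gap into intervals of length $p$. The first terms of the intervals in the $r$-th gap are congruent modulo $\ell$ to
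\[
r+1,\quad r+1+p,\quad r+1+2p,\quad\dots
\]
For $r\le p-2$ these are all the residues modulo $\ell$ that are congruent to $r+1$ modulo $p$. For $r=p-1$ they are all the non-zero residues divisible by $p$. The removed progression supplies the residue $0$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $A$ be a subgroup of a finite abelian $p$-group $G$. Let $d\in G$ have order $p\ell$ modulo $A$, where $p\mid\ell$, and put $a=\ell d$. Let $(t_x)_{x\in I}$ be uniform modulo $A+\gen a$. Let $\varepsilon\colon I\to\{0,1\}$ be such that, in every coset of $A+\gen d$, the proportion of members with $\varepsilon(x)=1$ is exactly $1/\ell$. Then there are elements $e_x\in\gen a$ for which the family
\[
t_x+e_x+r\bigl(d+\varepsilon(x)a\bigr),\qquad x\in I,\quad 0\le r<p,
\]
is uniform modulo $A$.
\end{proposition}

\begin{proof}
Let $\mu$ be the number of members in each coset of $A+\gen a$, and call $t_x$ \emph{marked} if $\varepsilon(x)=1$. A coset $C$ of $A+\gen d$ is a union of $\ell$ cosets of $A+\gen a$, so it contains $\mu$ marked members. Give these the labels $1,\dots,\mu$. Then label the other members in $C$ so that every coset of $A+\gen a$ in $C$ receives each label once.

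Fix a label, and let $t_y$ be the marked member that carries it. Identify the cosets of $A$ in $C$ with $\Z_{p\ell}$ by $t_y+jd+A\mapsto j$. The $\ell$ members with this label are pairwise incongruent modulo $\ell$, and adding $a$ corresponds to adding $\ell$. So suitable $e_x\in\gen a$, with $e_y=0$, move them to the first terms in Lemma~\ref{lem:cyclic}. Their progressions then meet every coset of $A$ in $C$ once. Doing this for each label and each $C$, we meet every coset of $A$ exactly $\mu$ times.
\end{proof}

\section{Reductions and notation}\label{sec:red}

\subsection{Notation}
A \emph{system} $\cS=(G;A_1,A_2,A_3,A_4;m)$ consists of a finite abelian $p$-group $G$, four subgroups, and a power $m$ of $p$ that is divisible by each $[G:A_i]$. Its \emph{size} is $m|G|$. A \emph{solution} of $\cS$ is a family of $m$ elements of $G$ that is uniform modulo each $A_i$. We call $A_i$ \emph{tight} if $[G:A_i]=m$, and we count tight subgroups according to their labels. If all four are tight, a solution is just a common transversal. For $H\le G$ we write
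\[
(\cS/H;m')=\bigl(G/H;\,(A_1+H)/H,\dots,(A_4+H)/H;\,m'\bigr).
\]

A system is \emph{exceptional} if $p=3$ and its four subgroups are tight and form a cyclic $3$-net. To see that a system is not exceptional we mostly use the following property:
\begin{equation}\label{eq:exc}
\begin{gathered}
\text{in an exceptional system, the groups $A_i\cap A_j$ and $A_i+A_j$}\\
\text{do not depend on the pair $i\ne j$.}
\end{gathered}
\end{equation}

\subsection{Reductions}
Rule (R1) below is the usual quotient construction, as in~\cite{HP55}, and (R3) is the passage to the sum used in~\cite{Kol97,ALS24,LS26}. All the rules may be applied after relabelling the subgroups.

\begin{lemma}\label{lem:red}
Let $\cS=(G;A_1,\dots,A_4;m)$ be a system. Below, $h$ denotes an element of order $p$, $K$ a subgroup of index $p$, and $g$ an element of order $p$ modulo $A_4$. In each case $\cS'$ is a system of smaller size, and if $\cS'$ has a solution then so does $\cS$.
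\begin{itemize}
\item[(R1)] $h$ lies in no tight $A_i$, and $\cS'=(\cS/\gen h;m/p)$.
\item[(R2)] $h\in A_3\cap A_4$, either $h\in A_2$ or $h\notin A_1+A_2$, and $\cS'=(\cS/\gen h;m)$.
\item[(R3)] $K$ contains every $A_i$, and $\cS'=(K;A_1,\dots,A_4;m/p)$.
\item[(R4)] $K$ contains no $A_i$, and $\cS'=(K;A_1\cap K,\dots,A_4\cap K;m)$.
\item[(R5)] $K$ contains $A_1,A_2,A_3$ and $g$ but not $A_4$, and
\[
\cS'=(K;A_1,A_2,A_3,(A_4\cap K)+\gen g;m/p).
\]
\item[(R6)] None of $A_1,A_2,A_3$ is tight, and $\cS'=(G;A_1,A_2,A_3,A_4+\gen g;m/p)$.
\end{itemize}
\end{lemma}

\begin{proof}
The divisibility conditions for $\cS'$ are immediate. Let $T$ be a solution of $\cS'$, lifted arbitrarily to $G$ in the first two cases.

In (R1) and (R6), the families $T+[h]$ and $T+[g]$, respectively, are solutions of $\cS$. This follows from~\eqref{eq:basic} and the fact that a union of translates of a uniform family is uniform. In (R3) take $T+[a]$ for any $a\notin K$. In (R4) we have $K+A_i=G$ for all $i$, so $T$ itself is a solution.

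In (R5) choose $a\in A_4\setminus K$ and take $T+[g+a]$. This family consists of one translate of $T$ in each coset of $K$, so it is uniform modulo $A_1,A_2,A_3$. Modulo $A_4$ it agrees with $T+[g]$. Since $G/A_4\cong K/(A_4\cap K)$, it is uniform modulo $A_4$ by~\eqref{eq:basic}.

In (R2) suppose first that $h\notin A_1+A_2$. Choose a function $\varphi\colon G\to\Z_p$ that is constant on the cosets of $A_1+A_2$ and satisfies $\varphi(u+h)=\varphi(u)+1$. For $i=1,2$, a coset of $A_i+\gen h$ contains $pm/[G:A_i]$ members of $T$, which is a multiple of $p$. The $p$ cosets of $A_i$ inside it are distinguished by $\varphi$. Apply Lemma~\ref{lem:konig} to these two partitions of $T$, with colour set $\Z_p$. Add to each member a multiple of $h$ so that its value under $\varphi$ equals its colour. The new family is uniform modulo $A_1$ and $A_2$, and nothing has changed modulo $A_3$ or $A_4$.

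If $h\in A_2\setminus A_1$, use the same argument for $i=1$ alone, with $\varphi$ constant on the cosets of $A_1$. If $h$ lies in all four subgroups, then $T$ is already a solution.
\end{proof}

\section{The case $G[p]\le A_4$}\label{sec:socle}

If $A_4$ is tight and contains $G[p]$, then (R1) is not available. The following proposition replaces it, for every prime $p$.

\begin{proposition}\label{prop:key}
Let $\cS=(G;A_1,\dots,A_4;m)$ be a system with $G[p]\le A_4$. Assume that $A_1,A_2,A_3$ have trivial pairwise intersections and that $A_1[p]\le A_2+A_3$. Let $g\in A_1$ have order $p$ modulo $A_4$. Then there is a subgroup $H$ that meets each of $A_1,A_2,A_3$ in a subgroup of index $p$ in $H$, satisfies $g\notin A_2+H$, and has the following property. If the system
\[
\cS'=(G;\,A_1+H,\,A_2+H,\,A_3+H,\,A_4+\gen g;\,m/p)
\]
has a solution, then so does $\cS$.
\end{proposition}

\begin{proof}
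Since $g\notin G[p]$, the order of $g$ is $p\ell$ with $p\mid\ell$. Put $a_1=\ell g\in A_1[p]$ and write
\[
a_1+a_2+a_3=0,\qquad a_2\in A_2,\quad a_3\in A_3 .
\]
Then $pa_2=-pa_3\in A_2\cap A_3=0$. Also $a_2,a_3\ne0$, because $a_1$ lies in neither $A_3$ nor $A_2$. Let $H=\gen{a_1,a_2,a_3}$. This group is isomorphic to $\Z_p^2$, it is the direct sum of any two of the $\gen{a_i}$, and $H\cap A_i=\gen{a_i}$ for $i\le3$. Moreover $H\le G[p]\le A_4$. We have
\[
A_1\cap(A_2+H)=A_1\cap(A_2+\gen{a_1})=\gen{a_1},
\]
so $g\notin A_2+H$. Each index in $\cS'$ is the corresponding index in $\cS$ divided by $p$, so $\cS'$ is a system.

Let $(t_x)_{x\in I}$ be a solution of $\cS'$, and put $d=g+a_2$. As $p\mid\ell$, we have $\ell d=a_1$. Hence, for $i=2,3$, the element $d$ has order $p\ell$ modulo $A_i$, and $(t_x)$ is uniform modulo $A_i+\gen{a_1}=A_i+H$. In particular the number of members in each coset of $A_i+\gen d$ is a multiple of $\ell$. Apply Lemma~\ref{lem:konig} to these two partitions of $I$, and let $\varepsilon$ be the indicator function of one colour class. Put
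\[
d_x=d+\varepsilon(x)a_1 .
\]

By Proposition~\ref{prop:lift}, for each $i\in\{2,3\}$ there are $e_{x,i}\in\gen{a_1}$ such that the family $(t_x+e_{x,i}+rd_x)_{x,r}$ is uniform modulo $A_i$. Because $H=\gen{a_2}\oplus\gen{a_3}$, we can choose $h_x\in H$ with
\[
h_x\equiv e_{x,2}\pmod{\gen{a_2}},\qquad h_x\equiv e_{x,3}\pmod{\gen{a_3}} .
\]
Consider the family of $m$ elements
\[
F=\bigl(t_x+h_x+rd_x\bigr)_{x\in I,\ 0\le r<p}.
\]
It is uniform modulo $A_2$ and $A_3$ by the choice of $h_x$. Modulo $A_1$ we have $d_x\equiv a_2$, and $(t_x+h_x)$ is uniform modulo $A_1+H=A_1+\gen{a_2}$. Modulo $A_4$ we have $d_x\equiv g$ and $h_x\equiv0$, and $(t_x)$ is uniform modulo $A_4+\gen g$. So~\eqref{eq:basic} shows that $F$ is also uniform modulo $A_1$ and $A_4$.
\end{proof}

As an illustration, take the kernels of $y$, $x$ and $x-y$ in $G=\Z_9^2$, together with $A_4=3G$. The construction gives the common transversal
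\[
(0,0),(4,3),(8,6);\qquad (1,2),(2,5),(3,8);\qquad (5,7),(6,1),(7,4).
\]
The first progression has difference $(4,3)$ and the other two have difference $(1,3)$.

\section{The general case for $p$-groups}\label{sec:general}

Call a system \emph{admissible} if $p\ge5$, or $p=3$ and the system is not exceptional, or $p=2$ and at most one of its four subgroups is tight.

\begin{theorem}\label{thm:p}
Every admissible system has a solution.
\end{theorem}

\begin{proof}
Let $\cS=(G;A_1,\dots,A_4;m)$ be a counterexample of least size. Then no system $\cS'$ obtained from $\cS$ by Lemma~\ref{lem:red} or Proposition~\ref{prop:key} is admissible. Put $V=G[p]$ and $V_i=A_i[p]$. Steps 1--4 apply to all primes.

\textbf{Step 1.} \emph{We may assume that $0\ne A_i\ne G$ for all $i$.}

If some $A_i=0$, then $m/|G|$ copies of $G$ form a solution. If at most one $A_i$ is proper, a repeated transversal is a solution. So at least two are proper, and we can pick a proper $A_j$ that is not tight in case $p=2$. Replace every $A_i$ that equals $G$ by $A_j$. The system remains admissible, since the members of a cyclic net are distinct. It has the same size and still has no solution.

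\textbf{Step 2.} \emph{Any three of the $A_i$ intersect trivially.}

Otherwise apply (R2) to an element $h$ of order $p$ in, say, $A_2\cap A_3\cap A_4$. No subgroup becomes tight that was not tight before. If $\cS'$ were exceptional, then the image of $A_1$ would be tight. This would force $h\in A_1$, and $\cS$ would be exceptional too. So $\cS'$ is admissible, a contradiction.

\textbf{Step 3.} \emph{Any three of the $A_i$ generate $G$.}

Rule (R3) changes neither which subgroups are tight nor whether the system is exceptional. Hence $A_1+\dots+A_4=G$. Together with Step 1, this gives:
\begin{equation}\label{eq:g}
\text{for each $j$, some $A_i$ with $i\neq j$ contains an element of order $p$ modulo $A_j$.}
\end{equation}
Suppose that $A_1+A_2+A_3$ lies in a subgroup $K$ of index $p$. Then $A_4\not\le K$. By~\eqref{eq:g} we may assume that $g\in A_1$ has order $p$ modulo $A_4$, and we apply (R5). All four indices are divided by $p$, so tightness is unchanged. The element $g$ lies in the first and fourth subgroups of $\cS'$, but not in $A_1\cap A_2\cap A_3=0$. By~\eqref{eq:exc}, $\cS'$ is not exceptional. So it is admissible, a contradiction.

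\textbf{Step 4.} \emph{Every $V_i$ is a proper subspace of $V$.}

Suppose that $V\le A_4$. By Step 2, the groups $A_1,A_2,A_3$ then have trivial pairwise intersections. By~\eqref{eq:g} we may assume that $g\in A_1$ has order $p$ modulo $A_4$.

If some $h\in V_1$ lies outside $A_2+A_3$, then (R2) applies to $h\in A_1\cap A_4$. In $\cS'$ there is no new tight subgroup, and the image of $A_2$ is not tight. So $\cS'$ is admissible, a contradiction.

Thus $V_1\le A_2+A_3$, and Proposition~\ref{prop:key} applies. Again tightness is unchanged. The element $g$ lies in the first and fourth subgroups of $\cS'$ but not in the second. By~\eqref{eq:exc}, $\cS'$ is admissible, a contradiction.

We now distinguish cases according to the prime.

\textbf{Case 1.} ($p\ge5$)

Four proper subspaces cannot cover $V$. So (R1) applies, a contradiction.

\textbf{Case 2.} ($p=2$)

If $h\in V$ lies in no $A_i$, then (R1) leaves tightness unchanged and gives an admissible system. Hence $V=V_1\cup\dots\cup V_4$. We claim that, after relabelling, there are $c_3,c_4\in V$ such that
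\begin{equation}\label{eq:c}
\text{$c_3$ lies only in $A_3$,}\qquad \text{$c_4$ lies only in $A_4$,}\qquad c_3+c_4\in A_1\cap A_2 .
\end{equation}

Four subspaces of index at least $4$ cannot cover $V$, as they share $0$. So we may assume that $V_1$ is a hyperplane. A subspace of index at least $4$ contains at most $|V|/8$ of the $|V|/2$ elements outside $V_1$. So we may also assume that $V_2$ is a hyperplane different from $V_1$. The set $V\setminus(V_1\cup V_2)$ is a coset of $U=V_1\cap V_2$. It is covered by $V_3$ and $V_4$, and by Step 2 each of these contains at most one of its elements. Thus $|U|\le2$. If $|U|=2$, the two elements of this coset satisfy~\eqref{eq:c}. If $U=0$, then $|V|=4$ and the $V_i$ are lines that cover $V$. Exactly two of them coincide, and we relabel these as $V_1,V_2$. The claim follows.

One of $A_3,A_4$ is not tight, say $A_3$. The group $H=\gen{c_3,c_4}$ has order $4$ and meets every $A_i$ in a subgroup of order $2$. So $(\cS/H;m/2)$ is a system in which tightness is unchanged, and by minimality it has a solution. Since $c_3$ lies in no tight subgroup, $(\cS/\gen{c_3};m/2)$ is also a system. In it, the image of $c_4$ lies in the images of $A_1,A_2,A_4$, so it has a solution by (R2). Now (R1) gives a solution of $\cS$, a contradiction.

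\textbf{Case 3.} ($p=3$ and $V=V_1\cup\dots\cup V_4$)

First, at least two of the $A_i$ are tight. Otherwise, after relabelling, (R6) applies with $g\in A_1$ as in~\eqref{eq:g}, and $\cS'$ is not exceptional for the reason given in Step 3.

Let $P$ be a hyperplane of $V$ containing $V_1$. Each of $V_2,V_3,V_4$ contains at most $2|V|/9$ of the $2|V|/3$ elements outside $P$, with equality only if it is a hyperplane. So all three are hyperplanes, and no two share an element outside $P$. By symmetry $V_1$ is a hyperplane too, so $V_1=P$. Then $V_2\cap V_3\le V_1$, and Step 2 gives $V_2\cap V_3=0$. Thus $|V|=9$ and the $V_i$ are its four lines. In other words, $G$ has rank $2$ and the $A_i$ are cyclic with trivial pairwise intersections.

Label the subgroups so that $|A_1|\ge\dots\ge|A_4|$, and let $q=|A_2|$. By Step 3, $G=A_2+A_3+A_4$ has exponent $q$. Hence $|A_1|=q$ and $G=A_1\oplus A_2\cong\Z_q^2$. Every cyclic subgroup of order less than $q$ lies in $3G$, and $G\ne A_2+3G$, so $|A_3|=q$. As two subgroups are tight, it follows that $|A_4|=q$ and that all four are tight. So $\cS$ is exceptional, a contradiction.

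\textbf{Case 4.} ($p=3$ and some $h\in V$ lies in no $A_i$)

By (R1), the system $(\cS/\gen h;m/3)$ is exceptional. Let $D=\bigcap_i(A_i+\gen h)$. By Step 3, $G/D\cong\Z_q^2$ for some $q\geq 3$, and the groups $(A_i+\gen h)/D$ are cyclic of order $q$ and pairwise complementary.

We pass to the dual group $\Gamma=\operatorname{Hom}(G,\QQ/\ZZ)$ and to the annihilators
\[
B_i=A_i^\perp,\qquad C_i=(A_i+\gen h)^\perp,\qquad \Gamma_0=D^\perp .
\]
Then $\Gamma_0\cong\Z_q^2$ is the direct sum of any two of the cyclic groups $C_i$. All elements of $\Gamma_0$ vanish at $h$, and $C_i=B_i\cap\Gamma_0$ has index $3$ in $B_i$. By Steps 2 and 3, any three of the $B_i$ generate $\Gamma$ and intersect trivially.

\emph{Suppose first that all $B_i$ are cyclic.} Choose generators $\psi_i$ with $\psi_i(h)=1/3$. Then $3\psi_i$ generates $C_i$, so the images $u_i$ of the $3\psi_i$ span the four lines of $\Gamma_0/3\Gamma_0\cong\FF_3^2$. Consider the subspaces
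\[
R=\Bigl\{e\in\FF_3^4\Bigm|\sum e_i\psi_i\in\Gamma_0\Bigr\},\qquad
R'=\Bigl\{e\in\FF_3^4\Bigm|\sum e_iu_i=0\Bigr\}.
\]
Multiplication by $3$ shows that $R\le R'$. The space $R'$ has dimension $2$, and its four lines are the sets $\{e\in R'\mid e_i=0\}$. Each $\psi_i$ is a combination of the other three, so $R$ lies in none of these lines. Hence $R=R'$. Evaluation at $h$ shows that $\sum e_i=0$ for all $e\in R=R'$. So there is a linear functional on $\FF_3^2$ that takes the value $1$ at every $u_i$. This is impossible, because its kernel is one of the four lines.

\emph{Suppose now that some $B_i$, say $B_4$, is not cyclic.} Choose $\psi\in B_4\setminus C_4$ of order $3$. Let $W=\Gamma_0[3]$, whose four lines are the groups $W_i=C_i[3]$. Consider the affine plane $\Pi=\psi+W$, which does not contain $0$. Each $B_i\cap\Pi$ is either empty or a line in the direction $W_i$, and no three of these sets have a common point.

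In an affine plane of order $3$, among four lines in distinct directions some three are concurrent. Indeed, if the first three are not, we may take them to be $x=0$, $y=0$ and $x+y=1$. The form $x-y$ takes all three values at the vertices of this triangle, so the fourth line passes through a vertex. We conclude that $B_j\cap\Pi=\emptyset$ for some $j\ne4$.

At most three lines in distinct directions cannot cover $\Pi$. So there is $\gamma\in\Pi$ that lies in no $B_i$. Then $K=\ker\gamma$ has index $3$ and contains no $A_i$, and the system given by (R4) must be exceptional. The annihilator of $A_i\cap K$ is $B_i+\gen\gamma$. By~\eqref{eq:exc}, the pairwise intersections of these four annihilators coincide.

Now $\psi-\gamma\in W\setminus W_4$, so $W\le B_4+\gen\gamma$. Choose $i\notin\{j,4\}$ and $0\ne w\in W_i$. Then $w$ lies in $B_i+\gen\gamma$ and in $B_4+\gen\gamma$, and therefore in $B_j+\gen\gamma$. As $w\notin B_j$, one of $\gamma\pm w$ lies in $B_j$. This contradicts $B_j\cap\Pi=\emptyset$, and the theorem is proved.
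\end{proof}

For $p=2$, enough elements of order $2$ allow us to remove tight subgroups one at a time.

\begin{proposition}\label{prop:rank}
Let $\cS$ be a system with $p=2$ and $\tau$ tight subgroups. Let $V\le G[2]$ and $V_i=V\cap A_i$. If $\dim V_i/(V_i\cap V_j)\ge3(\tau-1)$ for all $i\ne j$, then $\cS$ has a solution.
\end{proposition}

\begin{proof}
We use induction on $\tau$. For $\tau\le1$ this is Theorem~\ref{thm:p}. Let $\tau\ge2$ and let $A_4$ be tight. For $i\ne j$, a coset of $V_j$ contains at most one eighth of $V_i$. So we can choose successively
\begin{align*}
a_1&\in V_1 &&\text{outside } V_2,\ V_3,\ V_4,\\
a_2&\in V_2 &&\text{outside } V_1,\ V_3+\gen{a_1},\ V_4+\gen{a_1},\\
a_3&\in V_3 &&\text{outside } V_1+\gen{a_2},\ V_2+\gen{a_1},\ V_4+\gen{a_1,a_2}.
\end{align*}
In the last line eight cosets are excluded, but they do not cover $V_3$, since three of them contain $0$.

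The group $U=\gen{a_1,a_2,a_3}$ has order $8$ and meets $A_4$ trivially. Its subgroup $H=\{0,\,a_1+a_2,\,a_1+a_3,\,a_2+a_3\}$ meets every $A_i$ trivially. Two applications of (R1) reduce $\cS$ to $(\cS/H;m/4)$ and leave tightness unchanged. There the image of $a_1$ lies in the first three subgroups but not in the fourth. So (R2) reduces further to $(\cS/U;m/4)$, which has $\tau-1$ tight subgroups. Its subgroups meet $V/U$ in the spaces $(V_i+U)/U$, and
\[
\dim (V_i+V_j+U)/(V_j+U)\ge \dim (V_i+V_j)/V_j-3\ge3(\tau-2).
\]
So the inductive hypothesis applies.
\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:proofs}

It remains to check that cyclic nets are obstructions and to put the primes together. The next proof is the classical power sum argument. For $p=2$ see~\cite{HP55,LS26}, and for $p=3$ see~\cite{Pol18} and~\cite[Section 3]{Lou26}.

\begin{lemma}\label{lem:obstruction}
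Let $p\in\{2,3\}$. If $p+1$ subgroups of the same index in $G$ form a cyclic $p$-net and have a $\lambda$-fold common transversal, then $p\mid\lambda$.
\end{lemma}

\begin{proof}
Let $S$ be their sum and $N$ their intersection. Identify $(S/N)_p$ with $\Z_q^2$, where $q>1$ is a power of $p$, so that the first three subgroups map onto the kernels of $x$, $y$ and $x+y$. If $p=3$, the fourth maps onto the kernel of $x+\alpha y$, where $\alpha$ and $\alpha-1$ are units of $\Z_q$.

Take the members of the transversal that lie in $S$ and project them to $\Z_q^2$. On the resulting family, each of the above linear forms takes every value in $\Z_q$ exactly $\mu=\lambda[S:A_1]/q$ times. Here $[S:A_1]/q$ is prime to $p$, so it suffices to show that $p\mid\mu$.

If $p=2$, each of $x$, $y$ and $x+y$ has sum $\mu q/2$ in $\Z_q$. Hence $\mu q/2=0$ in $\Z_q$, and $\mu$ is even.

If $p=3$, the square of each form has sum $\mu\sigma$, where $\sigma=(q-1)q(2q-1)/6$ has additive order $3$ in $\Z_q$. Summing the identity
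\[
(x+\alpha y)^2-\alpha(x+y)^2=(1-\alpha)x^2+\alpha(\alpha-1)y^2
\]
over the family gives $\alpha(\alpha-1)\mu\sigma=0$. Hence $3\mid\mu$.
\end{proof}

Let $A_1,\dots,A_4$ have index $n$ in $G$, and fix $\lambda\geq 1$. For a prime $p$, let $m_p$ be the largest power of $p$ dividing $\lambda n$, and let
\[
\cS_p=(G_p;\,A_1\cap G_p,\dots,A_4\cap G_p;\,m_p).
\]
Suppose that $\cS_p$ has a solution $T_p$ for each $p\mid\lambda n$. Then the sums of one member from each $T_p$ form a family of $\lambda n$ elements that is uniform modulo each $A_i$. This is a $\lambda$-fold common transversal. Note also that being a cyclic $p$-net depends only on the Sylow $p$-subgroups. Hence $\cS_3$ is exceptional exactly when $3\nmid\lambda$ and the $A_i$ form a cyclic $3$-net.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:obstruction}, either kind of net rules out a common transversal. Assume that neither occurs, and take $\lambda=1$. For odd $p$ the system $\cS_p$ has a solution by Theorem~\ref{thm:p}. It remains to solve $\cS_2$ when $n$ is even.

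In case (a), each $A_i\cap G_2$ is the kernel of a non-zero homomorphism $\chi_i\colon G_2\to\FF_2$. The linear equations $\chi_1(g)=\dots=\chi_4(g)=1$ on $G_2/2G_2$ are consistent unless an odd number of the $\chi_i$ add up to zero. That number would be three, and the three subgroups would form a cyclic $2$-net. So there is such a $g$, and $\{0,g\}$ is a solution of $\cS_2$.

In case (b) only three subgroups of $G_2$ are involved. They do not form a cyclic $2$-net, so they have a common transversal by~\cite[Theorem A]{LS26}, as quoted in the introduction.

In case (c) apply Proposition~\ref{prop:rank} with $\tau=4$ and $V=G[2]$.
\end{proof}

Corollary~\ref{cor:six} follows at once, because the index of a member of a cyclic $p$-net is divisible by $p$.

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
The graphs of the required permutations are the common transversals of the kernels of $x$, $y$, $y+\beta_1(x)$ and $y+\beta_2(x)$ in $X\times X$. These kernels are isomorphic to $X$, and the first is a complement of each of the others. The remaining pairwise intersections are isomorphic to $\ker\beta_1$, $\ker\beta_2$ and $\ker(\beta_1-\beta_2)$. So the four kernels form a cyclic $3$-net exactly in the stated case, and Corollary~\ref{cor:six} applies.
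\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
One direction is Lemma~\ref{lem:obstruction}. For the other, assume that $3\mid\lambda$ or that the $A_i$ do not form a cyclic $3$-net. Then $\cS_3$ is not exceptional. As $\lambda$ is even, no subgroup of $\cS_2$ is tight. So every $\cS_p$ has a solution by Theorem~\ref{thm:p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The $L_i$ have the same finite index in the lattice $\Lambda$. So $G$ is finite and $N$ is infinite. If $E$ tiles at level $\lambda$ with every $L_i$, then the images in $G$ of the points of $E\cap\Lambda$ form a $\lambda$-fold common transversal of the $A_i$.

Conversely, since $N$ is infinite, the members of a $\lambda$-fold common transversal can be lifted to distinct points of $\Lambda$. Let $F$ be the set of these points and let $P$ be a half-open fundamental parallelepiped of $\Lambda$. For $u\in P$ and $v\in\Lambda$ we have
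\[
(F+P)\cap(u+v+L_i)=u+\bigl(F\cap(v+L_i)\bigr),
\]
so $F+P$ tiles at level $\lambda$ with every $L_i$. Now apply Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{proof}

\section{Examples}\label{sec:examples}

Each example below also gives four lattices, by taking preimages under a surjection $\ZZ^d\to G$.

\subsection*{The level $6$ is best possible}
Take the kernels of $x$, $y$, $x+y$ and $x-y$ in $\Z_6^2$. The first three form a cyclic $2$-net, and all four form a cyclic $3$-net. By Lemma~\ref{lem:obstruction}, a $\lambda$-fold common transversal exists only if $6\mid\lambda$.

\subsection*{Indices divisible by $4$}
For a triple $\{a,b,c\}\subseteq\{1,\dots,5\}$, the subgroup $\{x\in\Z_2^5\mid x_a=x_b=x_c\}$ has index $4$. Let $A_1,\dots,A_4$ be the subgroups given by
\[
\{1,2,3\},\qquad\{1,4,5\},\qquad\{2,4,5\},\qquad\{3,4,5\}.
\]
To a family $T$ of $m$ elements of $\Z_2^5$ attach the five vectors $v_a=((-1)^{t_a})_{t\in T}\in\RR^m$. The non-trivial characters of the quotient belonging to $\{a,b,c\}$ are $(-1)^{x_a+x_b}$, $(-1)^{x_a+x_c}$ and $(-1)^{x_b+x_c}$. So $T$ is uniform modulo that subgroup if and only if $v_a,v_b,v_c$ are pairwise orthogonal. Our four triples cover all ten pairs. Hence $T$ is uniform modulo every $A_i$ if and only if $v_1,\dots,v_5$ are pairwise orthogonal.

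This is impossible for $m=4$, so there is no common transversal. For $m=12$ we can take five columns of a Hadamard matrix of order $12$, so there is a $3$-fold common transversal. By Lemma~\ref{lem:obstruction}, no three of the $A_i$ form a cyclic $2$-net.

For any $k\ge1$, the subgroups $A_i\times\{0\}$ of $\Z_2^5\times\Z_k$ have index $4k$ and exhibit neither obstruction of Theorem~\ref{thm:A}. They have no common transversal, since its intersection with $\Z_2^5\times\{0\}$ would be one for the $A_i$. A different example of index $4$, stated in terms of automorphisms of $\Z_2\times\Z_2$, appears in the introduction of~\cite{Lou26}.

\subsection*{The reduction to Sylow subgroups fails}
With the same $A_i$, consider the four subgroups
\[
A_i\times\{z\in\Z_3^4\mid z_i=0\}\le\Z_2^5\times\Z_3^4,
\]
which have index $12$. Start from a $3$-fold common transversal of the $A_i$. For each $i$, give the three members in each coset of $A_i$ the coordinates $z_i=0,1,2$. The result is a common transversal of the four subgroups, although their Sylow $2$-subgroups have none in $\Z_2^5$. For three subgroups this cannot happen~\cite[Section 7]{LS26}.

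\end{document}
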